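\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}

\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\set{#1\mid#2}}
\newcommand{\Setm}[2]{\Bigl\{#1\Bigm|#2\Bigr\}}
\newcommand{\dnw}{\mathbin{\downarrow}}
\newcommand{\upw}{\mathbin{\uparrow}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\dep}{\rightsquigarrow}
\newcommand{\rD}{\mathrel{D}}
\newcommand{\go}{\omega}
\newcommand{\es}{\varnothing}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\W}{\textup{(W)}}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\FL}{FL}

\begin{document}

\title{Embedding countable lattices into free lattices}
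\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a countable lattice embeds into a free lattice if and only if it satisfies Whitman's condition, each of its principal filters is an inverse image under a homomorphism to a finite lower bounded lattice, and dually for principal ideals. This settles the countable case of a problem stated by Freese, Je\v{z}ek, and Nation. We deduce that a member of a finitely generated lattice variety embeds into a free lattice if and only if it is countable, semidistributive, and satisfies Whitman's condition.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

By a theorem of Whitman \cite{Whit2}, the free lattice $\FL(3)$ on three generators contains a copy of every countable free lattice, and thus of every countable sublattice of a free lattice. All these lattices satisfy Whitman's condition~\W\ \cite{Whit1} and are semidistributive \cite{Jons61}. For \emph{finite} lattices the converse holds: this is Nation's solution \cite{Nati} of J\'onsson's conjecture. Characterizations are also known for the distributive sublattices of free lattices (Galvin and J\'onsson \cite{GaJo}), for the finitely generated ones (Kostinsky \cite{Kost}, after McKenzie \cite{McKe}), and for the retracts of free lattices (Freese and Nation \cite{FrNa}). Beyond those classes, there are necessary conditions, such as Reinhold's infinitary distributive laws \cite{Rein}, Chan's theorem that the locally finite sublattices of free lattices are countable \cite{Chan20}, and the chain condition recently obtained by DeMeo and Freese \cite{DeFr}.

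In their monograph \cite{FJN}, Freese, Je\v{z}ek, and Nation ask: ``Which lattices (and in particular which countable lattices) are sublattices of a free lattice?'' (See \cite{Chan15,Chan20} for discussions of this problem.) Here we answer the question for countable lattices. We prove, in Theorem~\ref{T:Main}, that \emph{a countable lattice~$L$ embeds into a free lattice if and only if it satisfies~\W\ and, for each $a\in L$, both the following statement and its dual hold}:
\begin{quote}\em
There are a finite lower bounded lattice~$B$ and a homomorphism $h\colon L\to B$ such that $h(a)\leq h(x)$ implies $a\leq x$, for all $x\in L$.
\end{quote}
This statement has an intrinsic form: only finitely many join-dependency sequences start from~$a$ \emph{in the lattice~$\Fil L$ of all filters of~$L$} (Lemma~\ref{L:Finitary}).

Our approach resembles that of Wehrung's paper \cite{Wehr}, where an embedding problem about coproducts is solved by moving to ideal lattices and carrying a Whitman-type condition along directed families. To see why such a move is called for, consider the lattice $\set{0,1}\times\mathbb{Z}$, which embeds into~$\FL(3)$ but is not projective. None of the inequalities $(1,0)\leq(0,0)\vee(1,-n)$ is optimal; the optimal one involves the filter $\set{1}\times\mathbb{Z}$. In general the optimal join-covers are found in~$\Fil L$, and the optimal meet-covers in the ideal lattice~$\Id L$. Both are sublattices of $\hL=\Id(\Fil L)$, and~\W\ passes from~$L$ to~$\hL$ by a result of Baker and Hales \cite{BaHa}. (Ideal lattices of filter lattices were already related to~\W\ by Freese \cite{Free}.) We lift larger and larger finite sets of filters and ideals along a homomorphism from a free lattice onto~$\hL$. Each finite step adapts the procedure, familiar from the study of projective lattices \cite{McKe,Kost,FrNa}, of correcting first the joins and then the meets. The new feature is that the lifts are not kept fixed from one step to the next: those of the filters are allowed to increase, and those of the ideals to decrease (Lemma~\ref{L:Extension}). An element of~$L$ is of both kinds, so its lift does not move, and this yields the embedding.

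As an application, we extend Nation's theorem from finite lattices to all countable members of finitely generated varieties (Theorem~\ref{T:FinGenVar}). For lattices of width two, this proves the countable case of a conjecture of Chan \cite{Chan15}. On the other hand, Example~\ref{Ex:Local} shows that the statement displayed above cannot be omitted, even if its dual holds and all finitely generated sublattices of~$L$ embed into free lattices. We do not characterize the uncountable sublattices of free lattices.

\section{Basic concepts}\label{S:Basic}

Our general reference is \cite{FJN}. ``Countable'' means finite or countably infinite, and~$\go$ is the set of all nonnegative integers. For a subset~$P$ and an element~$x$ of a lattice, we set
\[
P\dnw x=\setm{p\in P}{p\leq x}\quad\text{and}\quad P\upw x=\setm{p\in P}{x\leq p}.
\]
The \emph{length} of a lattice term is the number of occurrences of variables and of (binary) operation symbols in it. So a term of length~$n$ has at most~$n$ subterms.

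Ideals and filters are nonempty. We order the ideal lattice~$\Id L$ of a lattice~$L$ by inclusion, and the filter lattice~$\Fil L$ by \emph{reverse} inclusion, so that $\Fil L=(\Id(L^\op))^\op$. Joins in~$\Fil L$ are given by
\begin{equation}\label{Eq:JoinFil}
F\vee G=F\cap G=\setm{x\vee y}{x\in F\text{ and }y\in G}.
\end{equation}
By means of principal ideals and principal filters, $L$ is a sublattice of both~$\Id L$ and~$\Fil L$.

A \emph{cover} of an element~$a$ in a lattice~$M$ is a nonempty finite subset~$C$ of~$M$ such that $a\leq\bigvee C$. It is \emph{nontrivial} if $a\nleq c$ for all $c\in C$, and~$a$ is \emph{join-prime} if it has no nontrivial cover. A set~$E$ \emph{refines}~$C$ if every element of~$E$ lies below some element of~$C$. A \emph{minimal cover} of~$a$ is a nontrivial cover~$C$ of~$a$ that is contained in every cover of~$a$ refining~$C$. The elements of a minimal cover are join-irreducible, and none of them lies below the join of the others.

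In a finite lattice, every nontrivial cover is refined by a minimal one, and we write $a\rD b$ if~$b$ belongs to a minimal cover of~$a$. A finite lattice is \emph{lower bounded} if and only if the relation~$D$ has no cycle; the reader may take this as a definition. Every sublattice of a finite lower bounded lattice is lower bounded, and so is every finite sublattice of a free lattice. For all this, see \cite[Chapter~II]{FJN}.

In infinite lattices we need a variant of~$D$ that does not involve join-irreducibility. For elements~$a$ and~$b$ of a lattice~$M$, let $a\dep b$ hold if there exists $c\in M$ such that
\begin{equation}\label{Eq:Dep}
a\leq b\vee c,\quad a\nleq b,\quad a\nleq c,\quad\text{and}\quad a\nleq b'\vee c\text{ for each }b'<b.
\end{equation}
A \emph{dependency sequence from~$a$} is a finite sequence $(a_0,\dots,a_n)$ such that $a=a_0\dep a_1\dep\cdots\dep a_n$; its \emph{length} is~$n$. We call an element~$a$ of a lattice~$L$ \emph{join-finitary} if there are only finitely many dependency sequences from~$a$ in the lattice~$\Fil L$, and \emph{meet-finitary} if it is join-finitary in~$L^\op$. The lattice~$L$ is \emph{finitary} if all its elements are both join-finitary and meet-finitary.

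\section{Whitman's condition and ideal lattices}\label{S:Whit}

A lattice satisfies \emph{Whitman's condition}~\W\ if, for all nonempty finite subsets~$C$ and~$E$,
\[
\bigwedge E\leq\bigvee C\ \Longrightarrow\ \text{either }(\exists e\in E)\Bigl(e\leq\bigvee C\Bigr)\text{ or }(\exists c\in C)\Bigl(\bigwedge E\leq c\Bigr).
\]
This condition is self-dual, and an easy induction reduces it to the case where~$C$ and~$E$ have two elements. Every free lattice satisfies~\W, and its free generators are both join-prime and meet-prime \cite{Whit1}. The next lemma is due to Baker and Hales \cite{BaHa}; we include its short proof.

\begin{lemma}\label{L:BaHa}
If a lattice~$M$ satisfies~\W, then so do~$\Id M$ and~$\Fil M$.
\end{lemma}

\begin{proof}
By duality, it suffices to deal with~$\Id M$. Suppose that an inclusion $I_0\cap I_1\subseteq J_0\vee J_1$ violates~\W. Pick $a_i\in I_i\setminus(J_0\vee J_1)$ and $b_i\in(I_0\cap I_1)\setminus J_i$, for $i<2$. As the~$I_i$ are upward directed, we may assume that $b_0\vee b_1\leq a_0\wedge a_1$. There are $c_0\in J_0$ and $c_1\in J_1$ such that $a_0\wedge a_1\leq c_0\vee c_1$. By~\W\ in~$M$, there is $i<2$ such that either $a_i\leq c_0\vee c_1$ or $a_0\wedge a_1\leq c_i$. The first inequality contradicts the choice of~$a_i$, and the second one contradicts the choice of~$b_i$.
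\end{proof}

For a lattice~$L$, we put $\hL=\Id(\Fil L)$, so that $L\subseteq\Fil L\subseteq\hL$. As~$L$ is a sublattice of~$\Fil L$, the map that sends each ideal of~$L$ to the ideal that it generates in~$\Fil L$ is a lattice embedding from~$\Id L$ into~$\hL$, which is the identity on~$L$. We identify~$\Id L$ with its image. Two applications of Lemma~\ref{L:BaHa} give the following.

\begin{corollary}\label{C:hL}
Let~$L$ be a lattice satisfying~\W. Then~$\hL$ satisfies~\W, and $\Fil L$ and~$\Id L$ are sublattices of~$\hL$ that both contain~$L$.
\end{corollary}

\section{Stratified sets and join-finitary elements}\label{S:Strat}

We say that a subset~$P$ of a lattice~$M$ is \emph{stratified in~$M$} if it is finite and there is a map $r\colon P\to\go$, called a \emph{rank function}, such that every nontrivial cover in~$M$ of an element $p\in P$ is refined by a cover of~$p$ contained in $\setm{q\in P}{r(q)<r(p)}$. \emph{Dually stratified} sets are defined dually. As a trivial cover of~$p$ is refined by~$\set{p}$, a stratified set~$P$ has the following property:
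\begin{equation}\label{Eq:Refine}
\text{every cover of an element }p\in P\text{ is refined by a cover of }p\text{ contained in }P.
\end{equation}
The union of two stratified sets is stratified: on their intersection, take the smaller of the two ranks.

We say that a homomorphism $h\colon M\to B$ \emph{detects} an element $a\in M$ if $h(a)\leq h(x)$ implies that $a\leq x$, for all $x\in M$. Equivalently, $M\upw a$ is the inverse image under~$h$ of a subset of~$B$. The first two lemmas of this section are variants of standard facts about free lattices (cf. \cite[Chapters~II and~III]{FJN}).

\begin{lemma}\label{L:Subterms}
Let~$M$ be a lattice satisfying~\W, and evaluate the variables of a lattice term~$t$ at join-prime elements of~$M$. Then the set~$P$ of all values of subterms of~$t$ is stratified in~$M$.
\end{lemma}

\begin{proof}
Denote by~$\bar s$ the value of a subterm~$s$. We prove, by induction on~$s$, that every cover~$C$ of~$\bar s$ is refined by a cover of~$\bar s$ consisting of values of subterms of~$s$, and of proper subterms if~$C$ is nontrivial. If~$C$ is trivial, take~$\set{\bar s}$. Otherwise~$s$ is not a variable. If $s=s_0\vee s_1$, take the union of the refinements obtained for~$s_0$ and~$s_1$. If $s=s_0\wedge s_1$, then, by~\W, $C$ is a cover of some~$\bar s_i$, and we take the refinement obtained for~$s_i$. Therefore, the map that sends $p\in P$ to the least length of a subterm with value~$p$ is a rank function.
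\end{proof}

\begin{lemma}\label{L:Quotient}
Let~$P$ be stratified in a lattice~$M$. Then there is a homomorphism from~$M$ onto a lower bounded lattice with at most~$2^{\card P}$ elements that detects every element of~$P$.
\end{lemma}

\begin{proof}
Let $x,y\in M$. Then $P\dnw(x\wedge y)=(P\dnw x)\cap(P\dnw y)$, while, by~\eqref{Eq:Refine}, $P\dnw(x\vee y)$ consists of the elements of~$P$ with a cover contained in $(P\dnw x)\cup(P\dnw y)$. Hence the relation $P\dnw x=P\dnw y$ is a congruence of~$M$, with at most~$2^{\card P}$ classes. Let $h\colon M\onto B$ be the quotient map. Then $h(x)\leq h(y)$ if and only if $P\dnw x\subseteq P\dnw y$. So~$h$ detects every element of~$P$; in particular, it is one-to-one on~$P$.

For $p\in P$, it follows that every nontrivial cover of~$h(p)$ in~$B$ is the image of a nontrivial cover of~$p$ in~$M$. Thus~$h[P]$ is stratified in~$B$, with the rank function carried over from~$P$. Furthermore, $h(x)=\bigvee h[P\dnw x]$ for each $x\in M$, so~$h[P]$ contains all join-irreducible elements of~$B$. A minimal cover of an element of~$h[P]$ is contained in each cover that refines it, so it consists of elements of smaller rank. As a $D$-cycle would consist of join-irreducible elements, there is none in~$B$.
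\end{proof}

The following lemma, which fails in $\set{0,1}\times\mathbb{Z}$ itself, is our reason for working with filters.

\begin{lemma}\label{L:Tight}
Let~$L$ be a lattice. In~$\Fil L$, every nontrivial cover~$C$ of an element~$F$ is refined by a cover~$E$ of~$F$ such that $F\dep G$ for each $G\in E$.
\end{lemma}

\begin{proof}
Let $\set{H_1,\dots,H_n}$ be a cover of~$F$ refining~$C$, with~$n$ as small as possible. As~$C$ is nontrivial, $n\geq2$. Consider the $n$-tuples $(G_1,\dots,G_n)$ of filters such that $H_i\subseteq G_i$ for all~$i$ and $G_1\cap\dots\cap G_n\subseteq F$. The componentwise union of a nonempty chain of such tuples is again such a tuple, because an element lying in all~$n$ unions lies in all components of a single member of the chain. By Zorn's Lemma, there is such a tuple $(G_1,\dots,G_n)$ that is maximal for componentwise inclusion, that is, minimal in~$(\Fil L)^n$.

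The set $E=\set{G_1,\dots,G_n}$ is a cover of~$F$ refining~$C$. Fix~$i$ and put $H=\bigvee_{j\neq i}G_j$. Then $F\leq G_i\vee H$. We have $F\nleq G_i$ because~$C$ is nontrivial, $F\nleq H$ by the minimality of~$n$, and $F\nleq G\vee H$ for each $G<G_i$ by the choice of the tuple. So $F\dep G_i$.
\end{proof}

\begin{lemma}\label{L:Finitary}
For an element~$a$ of a lattice~$L$, the following are equivalent:
\begin{enumerate}
\item $a$ is join-finitary.
\item $a$ belongs to a stratified subset of~$\Fil L$.
\item Some homomorphism from~$L$ to a finite lower bounded lattice detects~$a$.
\item There exists $n<\go$ such that for every finite subset~$Z$ of~$L$ containing~$a$, there are a lower bounded lattice~$B$ with at most~$n$ elements and a map $h\colon Z\to B$ satisfying, for all $x,y,z\in Z$,
\begin{gather*}
z=x\vee y\Rightarrow h(z)=h(x)\vee h(y),\qquad z=x\wedge y\Rightarrow h(z)=h(x)\wedge h(y),\\
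h(a)\leq h(x)\Rightarrow a\leq x.
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2). The set~$P$ of all entries of dependency sequences from~$a$ in~$\Fil L$ is finite, and there are only finitely many dependency sequences from any $p\in P$. Denote by~$r(p)$ their largest length. If $p\in P$ and $p\dep q$, then $q\in P$ and $r(q)<r(p)$. By Lemma~\ref{L:Tight}, $r$ is a rank function.

(2)$\Rightarrow$(1). Let~$P$ be stratified in~$\Fil L$, with rank function~$r$ and with $a\in P$. Put $N=\card P$, and $w(E)=\sum_{p\in E}N^{r(p)}$ for each $E\subseteq P$. Denote by~$P^\vee$ the finite set of all joins of nonempty subsets of~$P$. For $F\in P^\vee$, let~$\|F\|$ be the least value of~$w(E)$ for a nonempty $E\subseteq P$ with join~$F$. It suffices to prove that if $F\in P^\vee$ and $F\dep G$, then $G\in P^\vee$ and $\|G\|<\|F\|$.

Let~$H$ witness $F\dep G$ as in~\eqref{Eq:Dep}, and write $F=\bigvee E$ with $w(E)=\|F\|$. For each $p\in E$, the set $\set{G,H}$ is a cover of~$p$. It is refined by a cover $E_p\subseteq P$ of~$p$ that either is~$\set{p}$ or consists of elements of rank less than~$r(p)$. In both cases $w(E_p)\leq N^{r(p)}$. So $E'=\bigcup_{p\in E}E_p$ is a cover of~$F$ refining $\set{G,H}$, and $w(E')\leq\|F\|$. The set $E'\dnw G$ is nonempty because $F\nleq H$, and it is distinct from~$E'$ because $F\nleq G$. Its join~$G'$ satisfies $G'\leq G$ and $F\leq G'\vee H$, whence $G'=G$. Therefore $G\in P^\vee$ and $\|G\|\leq w(E'\dnw G)<w(E')\leq\|F\|$.

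(2)$\Rightarrow$(3). Apply Lemma~\ref{L:Quotient} to~$\Fil L$ and restrict the homomorphism to~$L$.

(3)$\Rightarrow$(2). Let $h\colon L\to B$ detect~$a$, with~$B$ finite and lower bounded. We may assume that~$h$ is surjective. For $b\in B$ and $F\in\Fil L$, put $\beta(b)=\setm{x\in L}{b\leq h(x)}$ and denote by~$\alpha(F)$ the least element of~$h[F]$. By~\eqref{Eq:JoinFil}, both maps $\beta\colon B\to\Fil L$ and $\alpha\colon\Fil L\to B$ preserve binary joins. Moreover, $\alpha\beta(b)=b$, and
\[
\beta(b)\leq F\Longleftrightarrow b\leq\alpha(F).
\]
If~$C$ is a nontrivial cover of~$\beta(b)$, then~$\alpha[C]$ is therefore a nontrivial cover of~$b$. It is refined by a minimal cover~$E$ of~$b$, and then~$\beta[E]$ is a cover of~$\beta(b)$ refining~$C$. Hence~$\beta[B]$ is stratified in~$\Fil L$, the rank of~$\beta(b)$ being the largest length of a $D$-sequence from~$b$ in~$B$. Finally, $a=\beta(h(a))$ because~$h$ detects~$a$.

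(3)$\Rightarrow$(4) is trivial.

(4)$\Rightarrow$(3). Choose $h_Z\colon Z\to B_Z$ for each~$Z$, with all~$B_Z$ taken from a fixed finite list of lattices. On the set of all finite subsets of~$L$ containing~$a$, take an ultrafilter that contains $\setm{Z}{x\in Z}$ for each $x\in L$. There is a lattice~$B$ such that $B_Z=B$ for almost all~$Z$, and for each $x\in L$ there is $h(x)\in B$ such that $h_Z(x)=h(x)$ for almost all~$Z$. The map~$h$ is a homomorphism that detects~$a$.
\end{proof}

By condition~(3) and its dual, \emph{every sublattice of a finitary lattice is finitary}.

\section{Lifting filters and ideals}\label{S:Lift}

Until the end of the proof of Lemma~\ref{L:Extension}, we fix a lattice~$M$ satisfying~\W, sublattices~$U$ and~$V$ of~$M$, and a surjective lattice homomorphism $f\colon K\onto M$. A \emph{stratified pair} is a pair $(P,Q)$ where~$P$ is stratified in~$U$ and~$Q$ is dually stratified in~$V$. A \emph{lifting} of $(P,Q)$ is an isotone map $g\colon P\cup Q\to K$ such that $fg(z)=z$ and
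\begin{align}
z\leq\bigvee C&\ \Longrightarrow\ g(z)\leq\bigvee g[C],\label{Eq:LiftJ}\\
\bigwedge E\leq z&\ \Longrightarrow\ \bigwedge g[E]\leq g(z),\label{Eq:LiftM}
\end{align}
for all $z\in P\cup Q$, all nonempty $C\subseteq P$, and all nonempty $E\subseteq Q$. It will matter that~$z$ ranges over the whole of $P\cup Q$ in both implications. Notice that the setting is self-dual, up to exchanging~$U$ with~$V$ and~$P$ with~$Q$.

\begin{lemma}\label{L:Extension}
Let $(P,Q)$ and $(P',Q')$ be stratified pairs with $P\subseteq P'$ and $Q\subseteq Q'$, and let~$g$ be a lifting of $(P,Q)$. Then there is a lifting~$g'$ of $(P',Q')$ such that $g(p)\leq g'(p)$ for all $p\in P$ and $g'(q)\leq g(q)$ for all $q\in Q$.
\end{lemma}

\begin{proof}
Put $S=P'\cup Q'$. Call a map $u\colon S\to K$ \emph{admissible} if it is isotone, $fu(z)=z$ for all $z\in S$, $g(p)\leq u(p)$ for all $p\in P$, and $u(q)\leq g(q)$ for all $q\in Q$. We need an admissible map that satisfies~\eqref{Eq:LiftJ} and~\eqref{Eq:LiftM} with respect to $(P',Q')$.

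Pick $k_y\in f^{-1}\set{y}$ for each $y\in S$, and put
\[
u_0(z)=\Bigl(\bigvee_{y\in S\dnw z}k_y\vee\bigvee_{p\in P\dnw z}g(p)\Bigr)\wedge\bigwedge_{q\in Q\upw z}g(q),\quad\text{for each }z\in S,
\]
empty joins and meets being omitted. The map~$u_0$ is isotone, $fu_0(z)=z$, and $u_0\leq g$ on~$Q$. As~$g$ is isotone, $g\leq u_0$ on~$P$. So~$u_0$ is admissible.

For an admissible map~$u$ and $z\in S$, we set
\begin{align*}
u^-(z)&=u(z)\wedge\bigwedge\Setm{\bigvee u[C]}{\es\neq C\subseteq P'\text{ and }z\leq\bigvee C},\\
u^+(z)&=u(z)\vee\bigvee\Setm{\bigwedge u[E]}{\es\neq E\subseteq Q'\text{ and }\bigwedge E\leq z}.
\end{align*}

\smallskip
\noindent\textbf{Claim 1.} \emph{If~$u$ is admissible, then so are~$u^-$ and~$u^+$.}
\smallskip

By duality, we need only consider~$u^-$. It is clear that~$u^-$ is isotone, that $fu^-(z)=z$, and that $u^-\leq u\leq g$ on~$Q$. Let $p\in P$ and let $C\subseteq P'$ be a cover of~$p$. As~$P$ is stratified in~$U$ and $C\subseteq U$, there is, by~\eqref{Eq:Refine}, a cover $C_0\subseteq P$ of~$p$ refining~$C$. By using~\eqref{Eq:LiftJ} for~$g$ and the admissibility of~$u$, we get
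\[
g(p)\leq\bigvee g[C_0]\leq\bigvee u[C_0]\leq\bigvee u[C].
\]
Since also $g(p)\leq u(p)$, it follows that $g(p)\leq u^-(p)$. This proves Claim~1.

\smallskip
\noindent\textbf{Claim 2.} \emph{Starting from any admissible map, finitely many applications of $u\mapsto u^-$ lead to a map that satisfies~\eqref{Eq:LiftJ} with respect to $(P',Q')$. Dually, finitely many applications of $u\mapsto u^+$ lead to a map that satisfies~\eqref{Eq:LiftM}.}
\smallskip

Let~$v_0$ be admissible and put $v_{k+1}=v_k^-$ for all $k<\go$. Let~$r$ be a rank function on~$P'$. We prove, by induction on~$k$, that $v_{k+1}(p)=v_k(p)$ for each $p\in P'$ with $r(p)\leq k$. This amounts to proving that $v_k(p)\leq\bigvee v_k[C]$ for each cover $C\subseteq P'$ of~$p$. If~$C$ is trivial, this holds because~$v_k$ is isotone. Otherwise~$C$ is refined by a cover $C_0\subseteq P'$ of~$p$ whose elements have rank less than~$k$. In particular $k\geq1$, and~$v_k$ agrees with~$v_{k-1}$ on~$C_0$ by the induction hypothesis. Hence
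\[
v_k(p)=v_{k-1}^-(p)\leq\bigvee v_{k-1}[C_0]=\bigvee v_k[C_0]\leq\bigvee v_k[C],
\]
as required. Now let~$n$ be an upper bound for the values of~$r$. Then~$v_{n+1}$ and~$v_n$ agree on~$P'$, so $v_{n+1}(z)\leq\bigvee v_n[C]=\bigvee v_{n+1}[C]$ for each $z\in S$ and each cover $C\subseteq P'$ of~$z$. This proves Claim~2.

\smallskip
\noindent\textbf{Claim 3.} \emph{If an admissible map~$u$ satisfies~\eqref{Eq:LiftJ} with respect to $(P',Q')$, then so does~$u^+$.}
\smallskip

Let $z\in S$ and let $C\subseteq P'$ be a cover of~$z$. As $u(z)\leq\bigvee u[C]\leq\bigvee u^+[C]$, it remains to prove that $\bigwedge u[E]\leq\bigvee u^+[C]$ for each nonempty $E\subseteq Q'$ with $\bigwedge E\leq z$. We apply~\W\ to the inequality $\bigwedge E\leq\bigvee C$ in~$M$. If $q\leq\bigvee C$ for some $q\in E$, then, by~\eqref{Eq:LiftJ} at the element~$q$,
\[
\bigwedge u[E]\leq u(q)\leq\bigvee u[C]\leq\bigvee u^+[C].
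\]
If $\bigwedge E\leq p$ for some $p\in C$, then $\bigwedge u[E]\leq u^+(p)$ by the definition of~$u^+$. This proves Claim~3.

\smallskip
By Claims~1 and~2, iterating $u\mapsto u^-$ from~$u_0$ yields an admissible map satisfying~\eqref{Eq:LiftJ}. Iterating $u\mapsto u^+$ from that map yields an admissible map~$g'$ satisfying~\eqref{Eq:LiftM}. By Claim~3, $g'$ still satisfies~\eqref{Eq:LiftJ}.
\end{proof}

\begin{theorem}\label{T:Lift}
Let~$L$ be a countable finitary lattice satisfying~\W. Then for every surjective lattice homomorphism $f\colon K\onto\hL$, there is a lattice embedding $g\colon L\to K$ such that $fg(a)=a$ for all $a\in L$.
\end{theorem}

\begin{proof}
By Corollary~\ref{C:hL}, we may take $M=\hL$, $U=\Fil L$, and $V=\Id L$ in the above. Write $L=\setm{a_n}{n<\go}$. By Lemma~\ref{L:Finitary}(2) and its dual, and as finite unions of stratified sets are stratified, there are stratified pairs $(P_n,Q_n)$, for $n<\go$, such that $P_0=Q_0=\es$ and
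\[
P_n\cup\set{a_n}\subseteq P_{n+1},\qquad Q_n\cup\set{a_n}\subseteq Q_{n+1}.
\]
Starting with the empty map and applying Lemma~\ref{L:Extension} repeatedly, we obtain liftings~$g_n$ of $(P_n,Q_n)$ such that $g_n\leq g_{n+1}$ on~$P_n$ and $g_{n+1}\leq g_n$ on~$Q_n$. In particular, $g_{n+1}$ agrees with~$g_n$ on $P_n\cap Q_n$. So for each $a\in L$, the element~$g_n(a)$ is defined and independent of~$n$ for all large~$n$; denote it by~$g(a)$. Then $fg(a)=a$, so~$g$ is one-to-one.

Let $a,b\in L$ and choose~$n$ such that $a$, $b$, $a\vee b$, and $a\wedge b$ all belong to $P_n\cap Q_n$. By~\eqref{Eq:LiftJ} and~\eqref{Eq:LiftM} for~$g_n$, we get $g(a\vee b)\leq g(a)\vee g(b)$ and $g(a)\wedge g(b)\leq g(a\wedge b)$. The converse inequalities hold because~$g_n$ is isotone.
\end{proof}

\section{Countable sublattices of free lattices}\label{S:Main}

We can now prove our main result. By Lemma~\ref{L:Finitary}, its condition~(4) is the one announced in the Introduction.

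\begin{theorem}\label{T:Main}
For a countable lattice~$L$, the following are equivalent:
\begin{enumerate}
\item $L$ embeds into~$\FL(3)$.
\item $L$ embeds into some free lattice.
\item For each $a\in L$ there exists $n<\go$ such that every finitely generated sublattice of~$L$ containing~$a$ has an embedding into a free lattice that sends~$a$ to an element represented by a term of length at most~$n$.
\item $L$ is finitary and satisfies~\W.
\item The inclusion map from~$L$ into $\Id(\Fil L)$ factors through a free lattice.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are trivial.

Assume~(3). All finitely generated sublattices of~$L$ satisfy~\W, thus so does~$L$. Let $a\in L$, with associated bound~$n$. By Lemmas~\ref{L:Subterms} and~\ref{L:Quotient}, an element of a free lattice represented by a term of length at most~$n$ is detected by a homomorphism to a lower bounded lattice with at most~$2^n$ elements. By composing such homomorphisms with the given embeddings, we see that~$a$ satisfies Lemma~\ref{L:Finitary}(4), with the bound~$2^n$. So~$a$ is join-finitary. As~(3) is self-dual, $a$ is also meet-finitary, and~(4) holds.

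For (4)$\Rightarrow$(5), apply Theorem~\ref{T:Lift} to a homomorphism from a free lattice onto~$\hL$.

If~(5) holds, then~$L$ embeds into a free lattice. Its image involves only countably many generators, and every countable free lattice embeds into~$\FL(3)$ by \cite{Whit2}. So~(1) holds.
\end{proof}

It is instructive to compare this with the theorem of Freese and Nation \cite{FrNa}. In our terminology, the countable case of their result says that~$L$ is projective if and only if it satisfies~\W\ and each of its elements belongs both to a stratified subset and to a dually stratified subset \emph{of~$L$ itself}. Taking these subsets in~$\Fil L$ and in~$\Id L$, respectively, is thus exactly what turns retracts of free lattices into sublattices of free lattices.

Notice also that, for fixed~$n$ and a fixed bound on $\card Z$, the requirement in Lemma~\ref{L:Finitary}(4) is a universal first-order property of~$a$. Hence the countable sublattices of free lattices are the countable models of a single sentence of $\mathcal{L}_{\go_1,\go}$, and so the lattice structures on~$\go$ that embed into~$\FL(3)$ form a Borel set. For lattices of any cardinality, that sentence has the following meaning.

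\begin{corollary}\label{C:AnyCard}
A lattice~$L$ is finitary and satisfies~\W\ if and only if every countable sublattice of~$L$ embeds into a free lattice.
\end{corollary}

\begin{proof}
Both conditions pass to sublattices, so the direct implication follows from Theorem~\ref{T:Main}. Conversely, suppose that all countable sublattices of~$L$ embed into free lattices. Then~$L$ satisfies~\W. If $a\in L$ is not join-finitary, then for each~$n$ there is a finite set~$Z_n$ witnessing the failure of Lemma~\ref{L:Finitary}(4) for that~$n$. Then~$a$ is not join-finitary in the countable sublattice generated by $\bigcup_{n<\go}Z_n$, in contradiction with Theorem~\ref{T:Main}. The argument for meet-finitary elements is dual.
\end{proof}

The bound~$n$ in Theorem~\ref{T:Main}(3) cannot be dispensed with, and neither can one half of the definition of a finitary lattice.

\begin{example}\label{Ex:Local}
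A lattice~$L$, which is the union of an increasing sequence of finitely generated free lattices, such that every element of~$L$ is meet-finitary while~$L$ embeds into no free lattice.
\end{example}

\begin{proof}
Let~$K_n$ be the free lattice on $\set{y_0,\dots,y_{n-1},a_n}$. The homomorphism $K_n\to K_{n+1}$ that fixes $y_0,\dots,y_{n-1}$ and sends~$a_n$ to $y_n\vee a_{n+1}$ has a left inverse, which sends both~$y_n$ and~$a_{n+1}$ to~$a_n$. We view it as an inclusion and we put $L=\bigcup_{n<\go}K_n$. This lattice satisfies~\W.

By~\W, a join of free generators of a free lattice is meet-prime. Hence each~$y_i$ and each~$a_i$ is meet-prime in~$K_n$ for all large~$n$, and thus in~$L$. As these elements generate~$L$, the duals of Lemmas~\ref{L:Subterms}, \ref{L:Quotient}, and~\ref{L:Finitary} show that every element of~$L$ is meet-finitary.

Let~$h$ be a homomorphism from~$L$ to a finite lattice. There are $i<j$ such that $h(y_i)=h(y_j)$. Put $x=y_0\vee\dots\vee y_{j-1}\vee a_{j+1}$. Then $a_0=x\vee y_j$, so $h(a_0)=h(x)$. However, $y_j\nleq x$ in~$K_{j+1}$, so $a_0\nleq x$ and~$h$ does not detect~$a_0$. Therefore~$a_0$ is not join-finitary, and Theorem~\ref{T:Main} applies.
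\end{proof}

\section{Lattices in finitely generated varieties}\label{S:FinGen}

A lattice is \emph{semidistributive} if it satisfies the implication
\[
x\vee y=x\vee z\ \Longrightarrow\ x\vee y=x\vee(y\wedge z)
\]
and its dual. Free lattices are semidistributive \cite{Jons61}. In this section we also use the following known results.
\begin{itemize}
\item Every finite semidistributive lattice satisfying~\W\ embeds into a free lattice (Nation \cite{Nati}).
\item Every finite lattice satisfying~\W\ has breadth at most four; that is, among any five elements, one lies below the join of the other four, and dually (J\'onsson and Kiefer \cite{JoKi}).
\item The variety generated by a finite lattice with~$m$ elements is locally finite, and its subdirectly irreducible members have at most~$m$ elements (J\'onsson \cite{Jons67}).
\item Every locally finite sublattice of a free lattice is countable (Chan \cite{Chan20}).
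\end{itemize}
Example~\ref{Ex:Local} shows that embeddings of finitely generated sublattices cannot be assembled without some uniformity. This is provided by our next lemma.

\begin{lemma}\label{L:Uniform}
Let~$K$ be a finite sublattice of a free lattice, and let~$m$ be a positive integer such that all subdirectly irreducible quotients of~$K$ have at most~$m$ elements. Then every $a\in K$ belongs to a stratified subset of~$K$ with at most $1+16m5^m$ elements.
\end{lemma}

\begin{proof}
For $b\in K$, denote by~$R(b)$ the least subset of~$K$ that contains~$b$ and is closed under $D$-successors. As~$K$ is lower bounded, the $D$-sequences from~$b$ have a largest length~$r(b)$, and $r(b)<\card R(b)$. The set~$R(a)$ is stratified, with rank function~$r$. We shall bound its cardinality.

We first prove that $\card R(p)\leq m$ for each join-irreducible $p\in K$. Some congruence of~$K$ with at most~$m$ classes separates~$p$ from the largest element strictly below~$p$. Denote by~$\kappa(x)$ the least element of the class of~$x$. The map~$\kappa$ is idempotent and preserves joins, $\kappa(x)\leq x$ for all~$x$, and $\kappa(p)=p$. If $\kappa(b)=b$ and~$C$ is a minimal cover of~$b$, then~$\kappa[C]$ is a cover of~$b$ refining~$C$, whence $C\subseteq\kappa[C]$. So~$R(p)$ is contained in the range of~$\kappa$, which has at most~$m$ elements.

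Put $w(C)=\sum_{c\in C}5^{r(c)}$ for each $C\subseteq K$. By the bound on the breadth, a minimal cover~$C$ of any element~$b$ has at most four elements. These are join-irreducible and of rank less than~$r(b)$, so
\begin{equation}\label{Eq:Weight}
w(C)<5^{r(b)}\quad\text{and}\quad w(C)<5^m.
\end{equation}
We claim that for any distinct minimal covers~$C$ and~$C'$ of~$a$,
\begin{equation}\label{Eq:Decrease}
\bigvee C\leq\bigvee C'\ \Longrightarrow\ w(C')<w(C).
\end{equation}
Indeed, suppose that $\bigvee C\leq\bigvee C'$. For $c\in C$, put $E_c=\set{c}$ if~$c$ lies below an element of~$C'$; otherwise let~$E_c$ be a minimal cover of~$c$ refining~$C'$. Then $\bigcup_{c\in C}E_c$ is a cover of~$a$ refining~$C'$, so it contains~$C'$. If the first case occurred for all~$c$, then we would get $C'\subseteq C$, and thus $C'=C$ by the minimality of~$C$. So the second case occurs, and~\eqref{Eq:Weight} yields $w(C')\leq\sum_{c\in C}w(E_c)<w(C)$.

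Now let $C_0$, \dots, $C_4$ be distinct minimal covers of~$a$, with respective joins $s_0$, \dots, $s_4$. By the bound on the breadth, there is~$j$ such that
\[
a\leq\bigwedge_{i\neq j}s_i\leq s_j=\bigvee C_j.
\]
As~$C_j$ is a nontrivial cover of~$a$, it follows from~\W\ that $s_i\leq s_j$ for some $i\neq j$, whence $w(C_j)<w(C_i)$ by~\eqref{Eq:Decrease}. So at most four minimal covers of~$a$ share the same value of~$w$. By~\eqref{Eq:Weight}, $a$ has at most $4\cdot5^m$ minimal covers, and thus at most $16\cdot5^m$ successors for the relation~$D$. Each of these contributes at most~$m$ elements to~$R(a)$.
\end{proof}

\begin{theorem}\label{T:FinGenVar}
Let~$L$ be a member of a variety generated by a finite lattice. Then~$L$ embeds into a free lattice if and only if it is countable, semidistributive, and satisfies~\W.
\end{theorem}

\begin{proof}
As~$L$ is locally finite, the three conditions are necessary. Assume that they hold, and let~$m$ be the cardinality of the generating lattice. Every finitely generated sublattice~$K$ of~$L$ is finite, so it embeds into a free lattice by Nation's theorem; moreover, its subdirectly irreducible quotients have at most~$m$ elements. By Lemmas~\ref{L:Uniform} and~\ref{L:Quotient}, each element of~$K$ is detected by a homomorphism from~$K$ to a finite lower bounded lattice whose cardinality is bounded in terms of~$m$ alone. By Lemma~\ref{L:Finitary}(4), every element of~$L$ is join-finitary. The same argument applies to~$L^\op$, so~$L$ is finitary, and we conclude by Theorem~\ref{T:Main}.
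\end{proof}

The distributive case of Theorem~\ref{T:FinGenVar} follows from \cite{GaJo}. The next case, that of the variety generated by the pentagon~$N_5$, is studied in \cite{Chan19}. The members of that variety are subdirect products of copies of~$N_5$ and of the two-element chain, so they are semidistributive. By a theorem of Nelson \cite{Nels}, they include all lattices of width at most two. Hence we get the following.

\begin{corollary}\label{C:Width2}
Let~$L$ be a lattice in the variety generated by~$N_5$; for example, a lattice of width at most two. Then~$L$ embeds into a free lattice if and only if it is countable and satisfies~\W.
\end{corollary}

This proves \cite[Conjecture~2]{Chan15}, once the necessary assumption of countability is added to its statement.

Countability cannot be removed from Theorem~\ref{T:Main} either: every chain is finitary and satisfies~\W, while all chains in a free lattice are countable \cite{GaJo}. By Corollary~\ref{C:AnyCard}, any further obstruction to embedding a lattice into a free lattice is invisible on its countable sublattices. Our construction, in which each lifting has to be compatible with only one earlier lifting, does not identify those obstructions.

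\end{document}
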